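\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\osc}{osc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The normalizer condition in groups of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group of finite exponent which satisfies the normalizer condition need not be hypercentral.
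More precisely, for every prime $p$ we construct an infinite soluble $p$-group of finite exponent which has trivial centre and no proper self-normalizing subgroups.
Thus the problem of Kurosh and Chernikov on the normalizer condition has a negative answer even for soluble groups of finite exponent.
By contrast, M\"ohres proved that a group of finite exponent with all subgroups subnormal is nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ satisfies the \emph{normalizer condition}, or is an \emph{$N$-group}, if $H<N_G(H)$ for every proper subgroup $H$ of $G$.
Equivalently, every subgroup of $G$ is ascendant.
For finite groups this is one of the standard characterisations of nilpotency, and for infinite groups it is one of its oldest generalizations.
Every hypercentral group is an $N$-group and, by a theorem of Plotkin, every $N$-group is locally nilpotent.
We refer the reader to \cite[Section 12.2]{rob} for these facts.

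In 1947 Kurosh and Chernikov asked whether all $N$-groups are hypercentral \cite[Question 21]{KC}.
Heineken and Mohamed \cite{HM} answered this in the negative in 1968, by constructing metabelian $p$-groups with trivial centre in which every proper subgroup is subnormal and nilpotent.
Further examples of the same type were given by Hartley \cite{Hartley}, Meldrum \cite{Meldrum} and Menegazzo \cite{Menegazzo}, among others.
All these groups map onto the Pr\"ufer group $C_{p^\infty}$, and the fact that the proper subgroups of $C_{p^\infty}$ are finite is what keeps their subgroups under control.
In particular, they have infinite exponent.

For groups with all subgroups subnormal, infinite exponent is unavoidable.
Indeed, M\"ohres proved that such a group is always soluble \cite{Mohres2}, and that it is nilpotent if it is soluble of finite exponent \cite{Mohres1}.
Casolo's survey \cite{Casolo} gives a detailed account of this theory.
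These results lead to the following form of the problem of Kurosh and Chernikov: \emph{must an $N$-group of finite exponent be hypercentral, at least if it is soluble?}
To the best of our knowledge, this has remained open both with and without the solubility assumption.
The purpose of this paper is to show that the answer is negative.

\begin{theorem}
\label{thmA}
For every prime $p$ there exists a countably infinite soluble $p$-group of finite exponent which satisfies the normalizer condition and has trivial centre.
Its exponent divides $p^4$ if $p$ is odd, and $2^6$ if $p=2$.
For $p=3$, its derived length is at most $4$.
\end{theorem}

Thus if ``subnormal'' is replaced with ``ascendant'' in the theorem of M\"ohres, then not even a non-trivial centre can be guaranteed.
We deduce Theorem \ref{thmA} from a more precise result, in which an infinite elementary abelian group takes over the role of the Pr\"ufer group.

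\begin{theorem}
\label{thmB}
For every prime $p$ there exists a countable soluble $p$-group $G$ of finite exponent, with normal subgroups $1\ne A\le M$ such that $A$ and $G/M$ are elementary abelian and the following hold:
\begin{enumerate}
\item
$G/A$ is hypercentral, and $A\cap Z(G)=1$.
\item
If $H\le G$ and $HM/M$ is finite, then $H$ is hypercentral.
\item
If $H\le G$ and $HM/M$ is infinite, then $H$ contains $A$.
\end{enumerate}
\end{theorem}

The standard example of a soluble $p$-group of finite exponent with trivial centre is the restricted wreath product $C_p\wr E$, where $E$ is an infinite elementary abelian $p$-group.
It is not an $N$-group, since $E$ is self-normalizing.
Theorem \ref{thmA} shows that sections of this kind are not the only obstruction to hypercentrality in finite exponent.

\begin{corollary}
\label{corC}
For every prime $p$ there exists a soluble $p$-group of finite exponent which is not hypercentral, and which has no section isomorphic to a restricted regular wreath product $X\wr Y$ with $X$ non-trivial and $Y$ infinite.
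\end{corollary}

We do not claim that the numerical bounds in Theorem \ref{thmA} are best possible.

\begin{question}
What are the smallest exponent and the smallest derived length of a non-hypercentral $p$-group of finite exponent with the normalizer condition?
\end{question}

By (iii) of Theorem \ref{thmB}, the subgroup $A$ lies in every subgroup of finite index of $G$.
Hence our examples leave the following question untouched.

\begin{question}
Is every \emph{residually finite} $N$-group of finite exponent hypercentral?
\end{question}

Being soluble, they also say nothing about Chernikov's question of whether every non-trivial $N$-group has a non-trivial abelian normal subgroup \cite[Problem 2.80]{Kourovka}.

\vspace{8pt}

The paper is organised as follows.
In Section \ref{sec:powers} we build a hypercentral group $Q$ of finite exponent out of finite wreath products.
Its main feature is that a fixed power of an element $z\in Q$ records information about the image of $z$ in an abelian quotient, and that we are free to prescribe this information.
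In Section \ref{sec:modules} we use this to construct a $Q$-module $A$ without non-zero fixed points, together with some functions $\eta_i$ which are fixed modulo $A$.
Finally, in Section \ref{sec:normalizer} we define $G$ and we prove Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{corC}.

\vspace{8pt}

\noindent
\textit{Notation and terminology.}
Throughout the paper $p$ is a prime, and we set $q=p$ if $p$ is odd and $q=4$ if $p=2$.
Thus the ring $\Z_q=\Z/q\Z$ has at least two units.
When an element of $\Z_q$ is used as a scalar in $\F_p$, it is understood to be reduced modulo $p$.
``Almost all'' means all but finitely many.
Modules are right modules in characteristic $p$.
A module for a group $H$ is \emph{hypercentral} if it has an ascending series of submodules on whose factors $H$ acts trivially.
This property is preserved by submodules, quotients, extensions and arbitrary sums.
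If $H$ is a $p$-group, then a module in which all $H$-orbits are finite is a sum of finite modules, and so is hypercentral.
Recall also that, if $H$ is a locally finite $p$-group, then every element of $\F_p[H]$ with non-zero augmentation is a unit.

\section{Powers in some wreath products}
\label{sec:powers}

In this section we construct the group $Q$ and we study its power map.
We start with a finite group, which will be the bottom group in all our wreath products.

Let $B_0$ be the ring of all functions from $\Z_q$ to $\F_p$, and let $\sigma$ be the automorphism of $B_0$ given by $\sigma(a)(i)=a(i+1)$.
Consider the truncated skew polynomial ring
\[
B=B_0[X;\sigma]/(X^{q+1}),
\qquad
\text{where $Xa=\sigma(a)X$ for $a\in B_0$},
\]
and extend $\sigma$ to $B$ by letting it fix $X$.
We define $Y$ to be the finite $p$-group of all units of $B$ of the form
\[
y=1+y_1X+\cdots+y_qX^q,
\qquad
\text{with $y_1,\ldots,y_q\in B_0$}.
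\]
The $k$th derived subgroup of $Y$ lies in $1+BX^{2^k}$, so $Y$ has derived length at most $\lceil \log_2(q+1)\rceil$.
The element $c=1+X^q$ has order $p$, is central in $Y$, and is fixed by $\sigma$.
We need the following three maps from $Y$ to $\F_p$:
\[
\varepsilon(y)=\sum_{i\in\Z_q} y_1(i),
\qquad
\pi(y)=y_1(0),
\qquad
\delta(y)=y_q(0).
\]
The first two are surjective homomorphisms which vanish on $c$, and $\varepsilon$ is $\sigma$-invariant.
The third satisfies $\delta(1)=0$ and $\delta(cy)=\delta(y)+1$ for all $y\in Y$.

\begin{Lemma}
\label{powers in Y}
Let $y\in Y$ and $k\in\Z_q$, and set $y^{[k]}=y\,\sigma^k(y)\,\sigma^{2k}(y)\cdots\sigma^{(q-1)k}(y)$.
Then the following hold:
\begin{enumerate}
\item
$y^q\in\langle c\rangle$.
\item
If $k$ is a unit, then $\pi(y^{[k]})=\varepsilon(y)$ and $(y^{[k]})^q=c^{\,\varepsilon(y)}$.
\item
If $k$ is not a unit, then $(y^{[k]})^q=1$.
\end{enumerate}
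\end{Lemma}

\begin{proof}
Since $B$ has characteristic $p$ and $X^{q+1}=0$, we have
\begin{equation}
\label{qth power}
y^q=1+(y-1)^q=1+y_1\,\sigma(y_1)\cdots\sigma^{q-1}(y_1)X^q
=1+\Big(\prod_{i\in\Z_q}y_1(i)\Big)X^q.
\end{equation}
This proves (i).
The coefficient of $X$ in $y^{[k]}$ is $\sum_{i\in\Z_q}\sigma^{ik}(y_1)$.
If $k$ is a unit, this is the constant function $\varepsilon(y)$.
Otherwise it is zero, since the kernel of the map $i\mapsto ik$ has order divisible by $p$.
Now (ii) and (iii) follow by applying \eqref{qth power} to $y^{[k]}$, because $\varepsilon(y)^q=\varepsilon(y)$.
\end{proof}

Let $P$ be the additive group of all sequences $t=(t_1,t_2,\ldots)$ of elements of $\Z_q$ which are almost all zero.
For $r\ge 0$, we write $t|_r=(t_1,\ldots,t_r,0,0,\ldots)$ and $P_r=\{t|_r \mid t\in P\}$.
We also set
\[
S_r=\{s\in P_r \mid s_r=1\}
\quad\text{for $r\ge 1$},
\qquad\text{and}\qquad
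S=\bigcup_{r\ge 1}S_r.
\]
The sets $S_r$ are finite and pairwise disjoint.
Every $s\in S_r$ determines a homomorphism
\[
P\longrightarrow P_{r-1},
\qquad
t\longmapsto t_{(s)}=t|_r-t_rs.
\]
If $t_r$ is a unit, then there is exactly one $s\in S_r$ with $t_{(s)}=0$, namely
\[
s(t,r)=t_r^{-1}\,t|_r.
\]

For $s\in S_r$, let $W_s$ be the group of all functions from $P_{r-1}$ to $Y$.
Let $W$ be the restricted direct product of the groups $W_s$ for $s\in S$, and write $w_s$ for the component of $w\in W$ in $W_s$.
We let $P$ act on $W$ by means of
\begin{equation}
\label{action of P}
({}^tw)_s(u)=\sigma^{t_r}\big(w_s(u+t_{(s)})\big),
\qquad
\text{for $s\in S_r$ and $u\in P_{r-1}$},
\end{equation}
and we form the semidirect product $W\rtimes P$, with multiplication $(w,t)(w',t')=(w\,{}^tw',t+t')$.
Observe that $W_s\rtimes P_{r-1}$ is the regular wreath product $Y\wr P_{r-1}$.

\begin{Definition}
We let $Q$ be the set of all $(w,t)\in W\rtimes P$ such that
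\begin{equation}
\label{definition of Q}
\sum_{u\in P_{r-1}}\varepsilon(w_s(u))=t_r
\quad\text{in $\F_p$},
\qquad
\text{for all $r\ge 1$ and $s\in S_r$}.
\end{equation}
If $z=(w,t)\in Q$, we write $t(z)=t$.
\end{Definition}

Both sides of \eqref{definition of Q} define homomorphisms on $W\rtimes P$, so $Q$ is a subgroup.
It projects onto $P$, since $\varepsilon$ is surjective and every $S_r$ is finite.
The group $W\rtimes P$ is a countable locally finite $p$-group.
Since $W$ is a product of finite normal subgroups of this group and $P$ is abelian, it is hypercentral.
Hence $Q$ is hypercentral, of derived length at most $1+\lceil\log_2(q+1)\rceil$.

For every $m\ge 1$, we set
\[
K_m=\{(w,t)\in Q \mid \text{$t|_m=0$, and $w_s=1$ for all $s\in S_1\cup\cdots\cup S_m$}\}.
\]
The action of $t$ on these groups $W_s$ depends only on $t|_m$, and so $K_m$ is a normal subgroup of finite index of $Q$.

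The next lemma is the key property of $Q$: a certain invariant of $z^{q^2}$ depends only on $t(z)$, although it is very far from being additive.
The idea of encoding an arbitrary function in central elements lying below the base group of a wreath product goes back to P.\ Hall \cite{Hall}.

\begin{Lemma}
\label{powers in Q}
Let $z=(w,t)\in Q$.
Then $z^{q^2}=(w'',0)$, where $w''_s(u)=c^{\,k_s(u)}$ for some $k_s(u)\in\F_p$.
Furthermore, for every $s\in S_r$ we have
\[
\sum_{u\in P_{r-1}}k_s(u)=
\begin{cases}
t_r, & \text{if $t_r$ is a unit and $s=s(t,r)$,}\\
0, & \text{otherwise.}
\end{cases}
\]
In particular, the exponent of $Q$ divides $pq^2$, and if $t_r$ is a unit then $zK_r$ has order $pq^2$ in $Q/K_r$.
\end{Lemma}

\begin{proof}
We have $z^q=(w',0)$, where $w'=w\,{}^tw\,{}^{2t}w\cdots{}^{(q-1)t}w$.
Hence $w''=(w')^q$, and the first assertion follows from (i) of Lemma \ref{powers in Y}.

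Assume first that $t_{(s)}=0$.
Then \eqref{action of P} yields
\begin{equation}
\label{components of z^q}
w'_s(u)=w_s(u)^{[t_r]}
\qquad
\text{for all $u\in P_{r-1}$}.
\end{equation}
If $t_r$ is a unit, then $k_s(u)=\varepsilon(w_s(u))$ by Lemma \ref{powers in Y}, and the sum equals $t_r$ by \eqref{definition of Q}.
If $t_r$ is not a unit, then all $k_s(u)$ are zero by the same lemma.

Assume now that $t_{(s)}\ne 0$.
Since $w''$ is central in $W$ and $z$ commutes with $z^{q^2}$, we have ${}^tw''=w''$.
As $\sigma$ fixes $c$, this means that $k_s$ is constant on the cosets of $\langle t_{(s)}\rangle$ in $P_{r-1}$.
These cosets have cardinality divisible by $p$, and so the sum is zero.

The last assertions follow, since $c$ has order $p$ and $z^{q^2}\notin K_r$ if $t_r$ is a unit.
\end{proof}

Let $E=P/pP$, written multiplicatively.
We denote by $\ol t$ the image in $E$ of $t\in P$, and by $\ol z$ the image of $t(z)$ for $z\in Q$.

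\begin{Definition}
A subgroup $L$ of $Q$ is \emph{large} if its image in $E$ is infinite.
\end{Definition}

If $L$ is large, then so is $L\cap K_m$ for every $m$.
Consequently $L\cap K_m$ contains an element $z$ such that some coordinate $t(z)_r$ is a unit, and then necessarily $r>m$.
We will use this observation repeatedly.

We finish this section with a colouring of $P\smallsetminus pP$ such that every large subgroup sees all colours.
It is based on counting oscillations, a standard device in the Ramsey theory of vector spaces (see for example \cite{LNPS}).
If $t\in P\smallsetminus pP$, let $r_1<\cdots<r_k$ be the positions at which $t$ has a unit coordinate, and define
\[
\ell(t)=t_{r_1}
\qquad\text{and}\qquad
\osc(t)=|\{i \mid 1\le i<k,\ t_{r_i}\ne t_{r_{i+1}}\}|.
\]
Given a countably infinite set $J=\{j_0,j_1,j_2,\ldots\}$, we say that $t$ has \emph{colour} $j_n$ if $2^n$ is the largest power of $2$ dividing $1+\osc(t)$.
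The colour does not change if $t$ is multiplied by a unit.

\begin{Lemma}
\label{all colours}
Let $L$ be a large subgroup of $Q$.
Then for every $j\in J$ there exists $z\in L$ such that $t(z)\notin pP$ and $t(z)$ has colour $j$.
\end{Lemma}

\begin{proof}
Let $j=j_n$ and $N=2^{n+1}$.
By the observation above, we can choose $x_1,\ldots,x_N\in L$ such that every $t(x_i)$ has a unit coordinate, and the support of $t(x_{i+1})$ lies entirely to the right of that of $t(x_i)$.
For any units $k_1,\ldots,k_N$ of $\Z_q$, the sequence
\[
t=k_1t(x_1)+\cdots+k_Nt(x_N)
\]
is of the form $t(z)$ with $z\in L$.
We have $\osc(t)=\sum_{i}\osc(t(x_i))+b$, where $b$ is the number of indices $i<N$ for which the last unit coordinate of $k_it(x_i)$ is different from the first unit coordinate of $k_{i+1}t(x_{i+1})$.
Since $\Z_q$ has at least two units, once $k_i$ is given we can choose $k_{i+1}$ so that these two coordinates are equal, and also so that they are different.
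Thus $b$ takes all values in $\{0,\ldots,N-1\}$.
The result follows, because any $N$ consecutive integers include one which is congruent to $2^n$ modulo $2^{n+1}$.
\end{proof}

\section{Some modules of functions}
\label{sec:modules}

Let $R=\F_p[Q]$ and $\Lambda=\F_p[E]$.
For $r\ge 0$, let $\Lambda_r\subseteq\Lambda$ be the group algebra of the image of $P_r$ in $E$.
All the modules that we need lie in the commutative ring $\FF$ of all functions from $Q$ to $\Lambda$, with pointwise operations.
We identify $\Lambda$ with the subring of constant functions.

We consider two right actions of $Q$ on $\FF$.
For $f\in\FF$ and $g\in Q$, the \emph{untwisted action} and the \emph{twisted action} are given respectively by
\[
f^g(x)=f(gx)
\qquad\text{and}\qquad
f\ast g=\ol g\,f^g.
\]
We extend both linearly to $R$, writing $f^\theta$ and $f\ast\theta$ for $\theta\in R$.
The untwisted action is by $\Lambda$-algebra automorphisms, and consequently
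\begin{equation}
\label{product rule}
(vf)\ast g=v^g\,(f\ast g)
\qquad
\text{for all $v,f\in\FF$ and $g\in Q$}.
\end{equation}

Let $D_m$ be the finite ring of all functions $Q\to\F_p$ that are constant on the cosets of $K_m$, and let $D=\bigcup_{m\ge 1}D_m$.
Every $D_m$ is invariant under the untwisted action, and is fixed pointwise by $K_m$ under this action.

From now on, our set of colours is the countably infinite set
\[
J=\{(i,s,\lambda) \mid i\in\N,\ \text{and $s\in S_r$, $\lambda\in\Lambda_{r-1}$ for some $r\ge 1$}\},
\]
enumerated in an arbitrary way.
For $j\in J$, define $\chi_j\colon P\to\F_p$ by letting $\chi_j(t)=\ell(t)$ if $t\notin pP$ and $t$ has colour $j$, and $\chi_j(t)=0$ otherwise.
Observe that
\begin{equation}
\label{properties of chi}
\begin{aligned}
\chi_j(kt)&=k\chi_j(t) &&\text{if $k$ is a unit},\\
\chi_j(t|_r)&=\chi_j(t|_{r-1}) &&\text{if $t_r$ is not a unit}.
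\end{aligned}
\end{equation}
For $s\in S_r$ and $j\in J$, we define functions $\delta_s$ and $d_j$ from $Q$ to $\F_p$ by
\[
\delta_s(w,t)=\sum_{u\in P_{r-1}}\delta(w_s(u))
\qquad\text{and}\qquad
d_j=\sum_{r\ge 1}\,\sum_{s\in S_r}\big(\chi_j(s)-\chi_j(s|_{r-1})\big)\,\delta_s.
\]
The last sum is finite at every point of $Q$, since $\delta_s(w,t)=0$ whenever $w_s=1$.

\begin{Lemma}
\label{functions d}
The following hold:
\begin{enumerate}
\item
For every $x\in Q$, we have $d_j(x)=0$ for almost all $j\in J$.
\item
For every $g\in Q$, we have $d_j^{\,g}-d_j\in D$ for all $j\in J$, and $d_j^{\,g}=d_j$ for almost all $j\in J$.
\item
If $z\in Q$ and $g=z^{q^2}$, then $d_j^{\,g}=d_j+\chi_j(t(z))$ for all $j\in J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i)
Almost all $\delta_s$ vanish at $x$, and each $\delta_s$ has a non-zero coefficient in $d_j$ for at most two values of $j$.

(ii)
Write $g=(w',t')$.
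Almost all $s\in S$ satisfy $w'_s=1$ and $t'\in P_{r-1}$, where $s\in S_r$.
For such $s$ we have $t'_r=0$, so left multiplication by $g$ only permutes the coordinates of the $s$-component of an element of $Q$.
Thus $\delta_s^{\,g}=\delta_s$.
Since all $\delta_s$ lie in $D$, and each of them occurs in at most two of the $d_j$, the result follows.

(iii)
Put $t=t(z)$.
Recall that $\delta(cy)=\delta(y)+1$.
By Lemma \ref{powers in Q}, for $s\in S_r$ the function $\delta_s^{\,g}-\delta_s$ is the constant $t_r$ if $t_r$ is a unit and $s=t_r^{-1}t|_r$, and is zero otherwise.
By using \eqref{properties of chi}, we get
\begin{align*}
d_j^{\,g}-d_j
&=\sum_{\text{$t_r$ a unit}} t_r\big(\chi_j(t_r^{-1}t|_r)-\chi_j(t_r^{-1}t|_{r-1})\big)\\
&=\sum_{r\ge 1}\big(\chi_j(t|_r)-\chi_j(t|_{r-1})\big)
=\chi_j(t).\qedhere
\end{align*}
\end{proof}

By a \emph{monomial of degree $n$} we mean a product of $n$ of the functions $d_j$, not necessarily distinct.
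Let $U_n$ be the $\F_p$-span of all products $f\mu$, where $f\in D$ and $\mu$ is a monomial of degree at most $n$, and set $U_{-1}=0$.
We let $A_n$ be the $\Lambda$-span of $U_n$, and we define
\[
U=\bigcup_{n\ge 0}U_n
\qquad\text{and}\qquad
A=\bigcup_{n\ge 0}A_n.
\]
These are countable subrings of $\FF$, and $A_nA_k\subseteq A_{n+k}$.
By (ii) of Lemma \ref{functions d}, every $U_n$ is invariant under the untwisted action, and
\begin{equation}
\label{leading term}
(f\mu)^\theta\equiv f^\theta\mu \pmod{U_{n-1}}
\end{equation}
for all $f\in D$, all $\theta\in R$, and all monomials $\mu$ of degree $n$.
Consequently every $A_n$ is invariant under the twisted action.

\begin{Lemma}
\label{module A}
The following hold:
\begin{enumerate}
\item
Under the untwisted action, $U$ is a hypercentral $Q$-module.
\item
Under the twisted action, $A$ is a hypercentral $L$-module for every subgroup $L$ of $Q$ which is not large.
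\item
Under the twisted action, $Q$ fixes no non-zero element of $A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{leading term}, all untwisted orbits of $Q$ on $U_n/U_{n-1}$ are finite.
This proves (i).
Similarly, for $\lambda\in\Lambda$ we have $(\lambda f\mu)\ast g\equiv\lambda\ol gf^g\mu\pmod{A_{n-1}}$.
Thus all twisted orbits of $L$ on $A_n/A_{n-1}$ are finite if $L$ is not large, and (ii) follows.

Now let $a\in A$ be fixed by $Q$.
All values of $a$ lie in $\Lambda_r$ for some $r$.
Choose $g\in Q$ such that $\ol g$ is not in the image of $P_r$.
Then $a(x)=\ol g\,a(gx)\in\Lambda_r\cap\ol g\Lambda_r=0$ for all $x\in Q$, which proves (iii).
\end{proof}

Although $A$ has no non-zero fixed points, it contains elements which are fixed by larger and larger finite subsets of $Q$.
For $s\in S_r$, define $\beta_s\in A_0$ by
\[
\beta_s(w,t)=\sum_{u\in P_{r-1}}\pi(w_s(u))\,\ol u.
\]

\begin{Lemma}
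\label{functions beta}
The following hold:
\begin{enumerate}
\item
For every $g\in Q$, we have $\beta_s\ast g=\beta_s$ for almost all $s\in S$.
\item
For every $z\in Q$, we have $\beta_s\ast z^{q^2}=\beta_s$ for all $s\in S$.
\item
Let $z=(w,t)\in Q$, assume that $t_r$ is a unit, and let $s=s(t,r)$.
Then $\beta_s\ast z^q=\beta_s+\alpha$ for some unit $\alpha$ of $\Lambda_{r-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i)
Write $g=(w',t')$.
As before, almost all $s\in S$ satisfy $w'_s=1$ and $t'\in P_{r-1}$, where $s\in S_r$.
In that case $t'_r=0$ and $t'_{(s)}=t'$, and for every $x=(w,t)\in Q$ we get
\[
(\beta_s\ast g)(x)=\ol{t'}\sum_{u\in P_{r-1}}\pi(w_s(u+t'))\,\ol u=\beta_s(x).
\]

(ii)
Since $\pi$ is a homomorphism, every $g\in Q$ with $t(g)=0$ satisfies
\begin{equation}
\label{beta is affine}
\beta_s\ast g=\beta_s+\beta_s(g).
\end{equation}
If $g=z^{q^2}$ then $\beta_s(g)=0$, by Lemma \ref{powers in Q} and because $\pi(c)=0$.

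(iii)
We apply \eqref{beta is affine} with $g=z^q$.
By \eqref{components of z^q} and (ii) of Lemma \ref{powers in Y}, we have
\[
\alpha=\beta_s(z^q)=\sum_{u\in P_{r-1}}\varepsilon(w_s(u))\,\ol u.
\]
According to \eqref{definition of Q}, this element of $\Lambda_{r-1}$ has augmentation $t_r\ne 0$, and so it is a unit.
\end{proof}

Now we put the two families of functions together.
For every $i\in\N$, we define
\[
\eta_i=\sum_{r\ge 1}\,\sum_{s\in S_r}\,\sum_{\lambda\in\Lambda_{r-1}}\lambda\,\beta_s\,d_{(i,s,\lambda)}.
\]
This sum is finite at every point of $Q$ by (i) of Lemma \ref{functions d}, so that $\eta_i\in\FF$.

\begin{Lemma}
\label{functions eta}
For all $i\in\N$, $v\in U$ and $\theta\in R$, we have
\begin{equation}
\label{eta modulo A}
(v\eta_i)\ast\theta\equiv v^\theta\eta_i\pmod A.
\end{equation}
As a consequence, $\widetilde A=A+\sum_{i\in\N}U\eta_i$ is invariant under the twisted action, and $\widetilde A/A$ is a hypercentral $Q$-module.
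\end{Lemma}

\begin{proof}
Let $g\in Q$.
By \eqref{product rule}, the twisted action of $g$ sends the term $\lambda\beta_sd_j$ of $\eta_i$ to $\lambda(\beta_s\ast g)d_j^{\,g}$.
Every $s$ occurs in only finitely many terms.
Hence (ii) of Lemma \ref{functions d} and (i) of Lemma \ref{functions beta} show that $g$ fixes almost all terms.
Since all terms lie in $A$, we get $\eta_i\ast g\equiv\eta_i\pmod A$.
As $UA\subseteq A$, another application of \eqref{product rule} gives \eqref{eta modulo A} for $\theta=g$, and the general case follows by linearity.

Thus $\widetilde A/A$ is a sum of homomorphic images of the untwisted module $U$, and it is hypercentral by (i) of Lemma \ref{module A}.
\end{proof}

The following proposition shows that a large subgroup can extract, from a combination of the $\eta_i$, all $\Lambda$-multiples of the leading part of any of the coefficients.

\begin{Proposition}
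\label{extraction}
Let $L$ be a large subgroup of $Q$, and let $T$ be an $L$-submodule of $\widetilde A$ under the twisted action.
Assume that $T$ contains an element
\[
b=a+\sum_{i\in I}v_i\eta_i,
\]
where $a\in A$, the set $I\subseteq\N$ is finite, and $v_i\in U$ for all $i\in I$.
If $i\in I$ and $v_i\in U_n$, with $n\ge 0$, then $\Lambda v_i\subseteq T+A_{n-1}$.
\end{Proposition}

\begin{proof}
Fix $\lambda\in\Lambda$.
Write $v_i$ as a sum of products $f\mu$, with $f\in D$ and $\mu$ a monomial of degree at most $n$.
Write also $a$ and the remaining coefficients of $b$ as $\Lambda$-linear combinations of products $f\mu$, with no restriction on the degree.
These expressions involve only finitely many $f\in D$, and only functions $d_j$ with $j$ in some finite subset $J_0$ of $J$.
Choose $k$ so large that all these $f$ lie in $D_k$, that $\lambda\in\Lambda_k$, and that the second component of every element of $J_0$ lies in $S_1\cup\cdots\cup S_k$.

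Since $L$ is large, there exists $y\in L\cap K_k$ such that $t(y)_r$ is a unit for some $r>k$.
Set $s=s(t(y),r)$.
By (iii) of Lemma \ref{functions beta}, we have $\beta_s\ast y^q=\beta_s+\alpha$ for some unit $\alpha$ of $\Lambda_{r-1}$.
Then
\[
j=(i,s,\lambda\alpha^{-1})
\]
is an element of $J\smallsetminus J_0$.

By Lemma \ref{all colours}, there exists $z\in L\cap K_k$ such that $t(z)\notin pP$ has colour $j$.
Put $g=z^{q^2}$.
Since $\ol g=1$, the twisted and untwisted actions of $g$ coincide.
The element $g$ fixes $\Lambda$ and $D_k$ pointwise, and it fixes $\beta_{s'}$ for every $s'\in S$ by (ii) of Lemma \ref{functions beta}.
By (iii) of Lemma \ref{functions d}, it fixes $d_{j'}$ for all $j'\ne j$, and it sends $d_j$ to $d_j+\kappa$ for some $\kappa\in\F_p^\times$.
It follows that $g$ fixes $a$, all the coefficients of $b$, and $\eta_{i'}$ for all $i'\ne i$, while $\eta_i\ast g=\eta_i+\kappa\lambda\alpha^{-1}\beta_s$.
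Consequently $T$ contains
\[
b'=\kappa^{-1}(b\ast g-b)=\lambda\alpha^{-1}v_i\beta_s.
\]

Finally, we apply $y^q$ to $b'$.
Since $y^q\in K_k$, we have $v_i^{y^q}-v_i\in U_{n-1}$ by \eqref{leading term}.
Hence
\[
b'\ast y^q-b'
=\lambda\alpha^{-1}\big(v_i^{y^q}(\beta_s+\alpha)-v_i\beta_s\big)
=\lambda v_i+\lambda\alpha^{-1}(v_i^{y^q}-v_i)(\beta_s+\alpha).
\]
The left-hand side lies in $T$ and the last summand lies in $A_{n-1}$, so $\lambda v_i\in T+A_{n-1}$, as desired.
\end{proof}

\section{Groups with the normalizer condition}
\label{sec:normalizer}

In this final section we construct the group $G$ and we prove the main results.
As in Hartley's approach to the Heineken--Mohamed groups \cite{Hartley}, we obtain it as a subgroup of a split extension.
The subgroup is chosen so that taking powers always produces elements to which Proposition \ref{extraction} applies.

Enumerate the monomials as $\mu_1,\mu_2,\ldots$, and for every $m\ge 1$ consider the finite set
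\[
V_m=\{f\mu_k \mid f\in D_m,\ 1\le k\le m\}\subseteq U.
\]
Choose pairwise distinct integers $i(m,v)\in\N$, for $m\ge 1$ and $v\in V_m$, and set
\[
\xi_m=\sum_{v\in V_m}v\,\eta_{i(m,v)}\in\widetilde A.
\]
Let $\Delta$ be the augmentation ideal of $R$, and define the following submodules of $\widetilde A$ under the twisted action:
\[
\Omega=A+\sum_{m\ge 1}\xi_m\ast R
\qquad\text{and}\qquad
\Omega_0=A+\sum_{m\ge 1}\xi_m\ast\Delta.
\]
We form the semidirect product $Q\ltimes\Omega$, with multiplication
\[
(x,\varphi)(x',\varphi')=(xx',\varphi\ast x'+\varphi'),
\]
and we identify $\Omega$ with the corresponding normal subgroup.

\begin{Definition}
We set
\[
G=\Big\{(x,\varphi)\in Q\ltimes\Omega \ \Big|\ \varphi\equiv\sum_{m\ge 1}t(x)_m\,\xi_m\pmod{\Omega_0}\Big\}
\]
and $M=\{(x,\varphi)\in G \mid \ol x=1\}$.
\end{Definition}

Since $Q$ acts trivially on $\Omega/\Omega_0$, both sides of the congruence define homomorphisms from $Q\ltimes\Omega$ to $\Omega/\Omega_0$, and so $G$ is a subgroup.
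We have $G\cap\Omega=\Omega_0$ and $G/\Omega_0\cong Q$.
Also $A\le M$ are normal subgroups of $G$, the group $A$ is infinite and elementary abelian, and $G/M\cong E$.

The following is a more explicit version of Theorem \ref{thmB}.

\begin{Theorem}
\label{main}
The group $G$ is a countable soluble $p$-group, of exponent dividing $p^2q^2$ and of derived length at most $2+\lceil\log_2(q+1)\rceil$.
Furthermore:
\begin{enumerate}
\item
$G/A$ is hypercentral, and $A\cap Z(G)=1$.
\item
If $H\le G$ and $HM/M$ is finite, then $HA$ is hypercentral.
\item
If $H\le G$ and $HM/M$ is infinite, then $A\le H$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first assertion follows from the corresponding properties of $Q$, since $\Omega_0$ is countable and elementary abelian.

(i)
The group $G/\Omega_0\cong Q$ is hypercentral, and $\Omega_0/A$ is a hypercentral $Q$-module by Lemma \ref{functions eta}.
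Thus $G/A$ is hypercentral.
On the other hand, $A\cap Z(G)=1$ by (iii) of Lemma \ref{module A}.

(ii)
The image of $H$ in $Q$ is not large, so $A$ lies in the hypercentre of $HA$ by (ii) of Lemma \ref{module A}.
Since $HA/A$ is hypercentral by (i), so is $HA$.

(iii)
The image $L$ of $H$ in $Q$ is large, and $T=H\cap\Omega$ is an $L$-submodule of $\widetilde A$.
We claim that
\begin{equation}
\label{claim}
\Lambda f\mu\subseteq T+A_{n-1}
\end{equation}
for every $n\ge 0$, every $f\in D$ and every monomial $\mu$ of degree $n$.
This yields $A_n\subseteq T+A_{n-1}$ for all $n\ge 0$.
Since $A_{-1}=0$, it then follows by induction on $n$ that $A\subseteq T$, as required.

In order to prove the claim, choose $k$ such that $f\in D_k$ and $\mu\in\{\mu_1,\ldots,\mu_k\}$.
Since $L$ is large, there exists $h=(x,\varphi)\in H$ such that $x\in K_k$ and $t(x)_m$ is a unit for some $m>k$.
By the definition of $G$, we can write
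\[
\varphi=a_0+\sum_{l\ge 1}\xi_l\ast\theta_l,
\]
where $a_0\in A$, almost all $\theta_l\in R$ are zero, and $\theta_l$ has augmentation $t(x)_l$.
In particular, $\theta_m$ is a unit of $R$.

Set $e=pq^2$ and $\nu=1+x+\cdots+x^{e-1}\in R$.
We have $x^e=1$ by Lemma \ref{powers in Q}, and so $h^e=\varphi\ast\nu$ lies in $T$.
By \eqref{eta modulo A},
\begin{equation}
\label{power of h}
\varphi\ast\nu=a+\sum_{l\ge 1}\,\sum_{v\in V_l}v^{\theta_l\nu}\,\eta_{i(l,v)}
\end{equation}
for some $a\in A$.
Only finitely many terms of this sum are non-zero, and the indices $i(l,v)$ are pairwise distinct.

We now show that one of the coefficients in \eqref{power of h} is congruent to $f\mu$ modulo $U_{n-1}$.
By Lemma \ref{powers in Q}, the element $xK_m$ has order $e$, so all orbits of $\langle x\rangle$ on $Q/K_m$ under left multiplication have length $e$.
Let $\psi\in D_m$ be the characteristic function of a set of representatives for these orbits.
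Then $\psi^\nu=1$.
Since $x\in K_k$, we have $f^x=f$, and therefore $(f\psi)^\nu=f$.
Now
\[
f'=(f\psi)^{\theta_m^{-1}}
\]
lies in $D_m$, and so $v=f'\mu$ lies in $V_m$.
By \eqref{leading term}, the coefficient of $\eta_{i(m,v)}$ in \eqref{power of h} satisfies
\[
v^{\theta_m\nu}\equiv(f')^{\theta_m\nu}\mu=(f\psi)^\nu\mu=f\mu\pmod{U_{n-1}}.
\]
Proposition \ref{extraction}, applied to $b=\varphi\ast\nu$ and $i=i(m,v)$, now gives \eqref{claim}.
This completes the proof.
\end{proof}

Now we proceed to prove Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmA}]
We first show that $G$ satisfies the normalizer condition.
Recall that hypercentral groups do so, and let $H$ be a proper subgroup of $G$.
If $A\le H$, then $H/A$ is a proper subgroup of the hypercentral group $G/A$, and so $H<N_G(H)$.
Otherwise $HM/M$ is finite by (iii) of Theorem \ref{main}.
Then $HA$ is hypercentral by (ii), and $H$ is a proper subgroup of $HA$.
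Hence $H<N_{HA}(H)\le N_G(H)$.

Let $Z$ be the hypercentre of $G$.
Then $G/Z$ has trivial centre, and it satisfies the normalizer condition, being a quotient of $G$.
Every non-trivial normal subgroup of $G$ contained in $Z$ meets $Z(G)$ non-trivially, so (i) of Theorem \ref{main} implies that $A\cap Z=1$.
Thus $G/Z$ is countably infinite.
Its exponent divides $p^2q^2$, which is $p^4$ for odd $p$ and $2^6$ for $p=2$.
Its derived length is at most $2+\lceil\log_2(q+1)\rceil$, which equals $4$ for $p=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
If $X$ is non-trivial and $Y$ is infinite, then $Y$ centralizes no non-trivial element of the base group of the restricted regular wreath product $X\wr Y$.
Hence $Y$ is a proper self-normalizing subgroup of $X\wr Y$.
Since the normalizer condition is inherited by sections, the groups in Theorem \ref{thmA} have the required properties.
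\end{proof}

\begin{thebibliography}{99}

\bibitem{Casolo}
C.\ Casolo, \emph{Groups with all subgroups subnormal}, Note Mat.\ \textbf{28} (2008), suppl.\ 2.

\bibitem{Hall}
P.\ Hall, \emph{Finiteness conditions for soluble groups}, Proc.\ London Math.\ Soc.\ (3) \textbf{4} (1954), 419--436.

\bibitem{Hartley}
B.\ Hartley, \emph{A note on the normalizer condition}, Proc.\ Cambridge Philos.\ Soc.\ \textbf{74} (1973), 11--15.

\bibitem{HM}
H.\ Heineken and I.J.\ Mohamed, \emph{A group with trivial centre satisfying the normalizer condition}, J.\ Algebra \textbf{10} (1968), 368--376.

\bibitem{Kourovka}
E.I.\ Khukhro and V.D.\ Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, no.\ 21, Novosibirsk, 2026, arXiv:1401.0300.

\bibitem{KC}
A.G.\ Kurosh and S.N.\ Chernikov, \emph{Solvable and nilpotent groups} (Russian), Uspekhi Mat.\ Nauk \textbf{2} (1947), no.\ 3, 18--59.

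\bibitem{LNPS}
C.\ Laflamme, L.\ Nguyen Van Th\'e, M.\ Pouzet, and N.\ Sauer, \emph{Partitions and indivisibility properties of countable dimensional vector spaces}, J.\ Combin.\ Theory Ser.\ A \textbf{118} (2011), 67--77.

\bibitem{Meldrum}
J.D.P.\ Meldrum, \emph{On the Heineken--Mohamed groups}, J.\ Algebra \textbf{27} (1973), 437--444.

\bibitem{Menegazzo}
F.\ Menegazzo, \emph{Groups of Heineken--Mohamed}, J.\ Algebra \textbf{171} (1995), 807--825.

\bibitem{Mohres1}
W.\ M\"ohres, \emph{Aufl\"osbare Gruppen mit endlichem Exponenten, deren Untergruppen alle subnormal sind.\ II}, Rend.\ Sem.\ Mat.\ Univ.\ Padova \textbf{81} (1989), 269--287.

\bibitem{Mohres2}
W.\ M\"ohres, \emph{Aufl\"osbarkeit von Gruppen, deren Untergruppen alle subnormal sind}, Arch.\ Math.\ (Basel) \textbf{54} (1990), 232--235.

\bibitem{rob}
D.J.S.\ Robinson, \emph{A course in the theory of groups}, second edition, Springer, New York, 1996.

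\end{thebibliography}

\end{document}
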